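# From DIS to proton-nucleus collisions at all rapidities: the Cronin peak under exact BK evolution

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the relation between the dipole cross-section of Deep Inelastic Scattering (DIS) and the forward quark spectrum in proton-nucleus (pA) collisions leads to exact predictions when the dipole obeys the leading order Balitsky-Kovchegov equation. No approximation is made on the kernel or on the nonlinear term. The spectrum stays positive, and it is the distribution of the rightmost particle of a branching process. The height of the Cronin peak never increases with rapidity, and its excess over the largest initial nuclear ratio of integrated gluon distributions decays exponentially. For a class of initial conditions that contains the McLerran-Venugopalan model with arbitrary parameters, the enhancement disappears at a finite rapidity, beyond which $R_{pA}<1$ at every transverse momentum. This suppression survives the convolution with any parton distributions and fragmentation functions. We also obtain the sum rule $d\langle\ln k_\perp^2\rangle/dY=\frac12\bar\alpha_s{\rm Var}(\ln k_\perp^2)$.

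## 1 Introduction

At small $x$ the gluons of a hadron or nucleus form a dense system, the Color Glass Condensate [1]. A fast quark probes it through a Wilson line. At large $N_c$, the energy dependence of the correlator of two such lines, the dipole amplitude, is given by the Balitsky-Kovchegov (BK) equation [2,3].

Building on [4], Gelis and Jalilian-Marian [5] showed that the forward quark spectrum in pA collisions is the Fourier transform of the dipole cross-section of DIS. This relation now underlies simultaneous fits to the two processes [6]. They also found a Cronin enhancement in the McLerran-Venugopalan (MV) model. With rapidity represented by a larger saturation scale, the enhancement persisted and moved to higher momenta. Finally, they noticed that a dipole fitted to DIS can give a negative spectrum.

It was soon argued that evolution produces suppression instead [7,8], and numerical solutions of the BK equation showed the peak being erased [9]. The most complete analytic study is that of Iancu, Itakura and Triantafyllopoulos [10]. It combines approximations valid in the saturated, BFKL and double logarithmic regions, and its authors point out that they do not control the evolution up to the disappearance of the peak. This picture is now standard [11]. To our knowledge, it has not been derived from the full equation, and no bound valid at all momenta and rapidities is available. Positivity has been studied through necessary conditions [12], checked numerically [13] and imposed as a penalty in fits [14].

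Here we obtain such bounds for the full fixed coupling equation. The main difficulty is that the nuclear modification factor approaches 1 at large momentum. An approximate solution with a small uniform error therefore cannot decide whether an enhancement remains somewhere. We avoid this by finding inequalities that the evolution preserves exactly. The results are the positivity formula (14), the sum rule (16), the monotonicity of the peak (23), the exponential bound (26), and the main one, suppression at all momenta beyond a finite rapidity (31).

## 2 Reminder: the dipole amplitude and the quark spectrum

### 2.1 Quark spectrum

Consider a homogeneous and isotropic target of area $S_\perp$, with dipole amplitude $N(r)$. The relation of [4,5] reads, for $k\neq0$,

$$\frac{d\sigma_{qA\to qX}}{d^2\mathbf k}=S_\perp P(k),\qquad 1-N(r)=\int d^2\mathbf k\;e^{i\mathbf k\cdot\mathbf r}P(k).\tag{1}$$

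The distribution $P$ has unit integral, and it may contain a term in $\delta(\mathbf k)$. We set $t=\ln k^2$ in some fixed unit, and $\phi(t)=\pi k^2P(k)$. We need three positive operators,

$$If(t)=\int_t^\infty ds\,f(s),\qquad Kf(t)=\int_{-\infty}^t ds\,e^{s-t}f(s),\qquad C=I+K=KI=IK.\tag{2}$$

The three expressions for $C$ agree because each has the kernel $\min(e^{s-t},1)$. Denoting by $\langle\cdots\rangle$ the average over $\mathbf q$ with weight $P(q)$, we define

$$F=I\phi,\qquad H=1-F,\qquad G=IF=\Big\langle\ln_+\frac{q^2}{k^2}\Big\rangle,\qquad u=C\phi=\Big\langle\min\Big(\frac{q^2}{k^2},1\Big)\Big\rangle,\tag{3}$$

where $\ln_+=\max(\ln,0)$. Thus $F$ is the probability of a momentum transfer larger than $k$. The quantity $k^2u$ is the second moment of the transfer, cut off at $k$. To leading logarithmic accuracy it is proportional to $\alpha_s\,xg(x,k^2)/S_\perp$, where $xg$ is the gluon distribution measured in DIS.

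We compare a nucleus $A$ with a reference target $p$, which may be a proton or a lighter nucleus. Let $a>1$ be the ratio of their numbers of nucleons per unit area, so that $a\simeq A^{1/3}$ for a proton. We define

$$R=\frac{\phi_A}{a\,\phi_p},\qquad R_{\max}=\sup_t R,\qquad \rho=\sup_t\frac{u_A}{a\,u_p}.\tag{4}$$

$R$ is the nuclear modification factor. Since $C$ is positive, $\rho\le R_{\max}$.

### 2.2 Evolution in rapidity

Let $Y=\ln(x_0/x)$ and $\tau=\bar\alpha_sY$, with $\bar\alpha_s=\alpha_sN_c/\pi$. The BK equation for $S=1-N$ is

$$\partial_\tau S(r)=\int\frac{d^2\mathbf r'}{2\pi}\frac{r^2}{r'^2(\mathbf r-\mathbf r')^2}\Big[S(r')S(|\mathbf r-\mathbf r'|)-S(r)\Big].\tag{5}$$

The integral $\int_0^\infty\frac{dr}{r}J_0(kr)[1-J_0(qr)]=\ln_+(q/k)$ gives $G=2\int_0^\infty\frac{dr}{r}J_0(kr)N(r)$. For this transform, Eq. (5) takes the standard form [3]

$$\partial_\tau G=\chi(-\partial_t)G-\tfrac12G^2,\qquad\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).\tag{6}$$

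### 2.3 Initial conditions

#### 2.3.1 General assumptions

We call a function *regular* if it and its $t$-derivative are continuous and bounded by a constant times $\min(1,e^{-t/2})$, uniformly on finite intervals of $\tau$. We always assume that, at $\tau=0$, each $P$ is a probability distribution whose $\phi$ is regular and strictly positive. Throughout, "const" is a positive number independent of $t$.

In Section 4 we use some of the following conditions, imposed **only at $\tau=0$**.

- **(A)** The nucleus broadens the quark more than the reference does: $F_A(t)\ge F_p(t-\delta)$ for all $t$, with some $\delta>0$.
- **(B)** There is no excess of integrated gluons: $u_A\le a\,u_p$.
- **(C)** The enhancement is bounded and is a power correction: $R_{\max}<\infty$, and $\phi_A-a\phi_p\le{\rm const}\;e^{-(1+\beta)t}$ for $t\ge0$, with some $\beta>0$. We may take $\beta\le1/2$.
- **(D)** The reference spectrum is not too steep: $\phi_p\le cF_p$, with some $c\ge1$.

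#### 2.3.2 McLerran-Venugopalan model

With the infrared cutoff written as a screening mass $m$, this model is

$$S(r)=\exp\Big[-\frac{Q^2}{\pi}\int d^2\mathbf q\,\frac{1-e^{i\mathbf q\cdot\mathbf r}}{(q^2+m^2)^2}\Big],\qquad Q_A^2=aQ_p^2.\tag{7}$$

Let us check that it satisfies all our assumptions, for any $Q_p,m>0$ and $a>1$. We have

$$\frac{1}{\pi(q^2+m^2)^2}=\int_0^\infty\frac{d\theta}{\theta^2}\,e^{-m^2/\theta}\;\frac{e^{-q^2/\theta}}{\pi\theta}.$$

Hence $\mathbf k$ is Gaussian with a random variance $\Theta$, which is the sum of the points of a Poisson process of intensity $Q^2e^{-m^2/\theta}d\theta/\theta^2$. The event $\Theta=0$ gives the forward term. Averaging over $\Theta$,

$$F=\mathbb E\,e^{-k^2/\Theta},\qquad\phi=\mathbb E\,\frac{k^2}{\Theta}e^{-k^2/\Theta},\qquad u=\mathbb E\,h(\Theta),\quad h(\Theta)=\frac{\Theta}{k^2}\big(1-e^{-k^2/\Theta}\big).$$

So $\phi$ is positive, and it is regular because $\mathbb E\,\Theta^{1/2}<\infty$.

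As $k\to0$, $\phi/k^2$ has a finite positive limit. At large $k$ one has Molière's expansion [15], $\phi=Q^2e^{-t}+O(te^{-2t})$. It follows from the terms of (7) that are not analytic at $r=0$, namely $\frac14Q^2r^2\ln r^2+O(r^4\ln^2r)$. These two limits give (C) and (D).

Next, $\Theta_A$ is $\Theta_p$ plus an independent non-negative variable. Therefore $F_A>F_p$ for every $t$, and also in the limit $t\to-\infty$. At large $t$, $F_A(t)/F_p(t-\delta)\to ae^{-\delta}$. Condition (A) thus holds outside a fixed compact interval for all $\delta\le\frac12\ln a$. By continuity it also holds inside that interval when $\delta$ is small enough.

Finally,

$$\frac{\partial u}{\partial Q^2}=\int\frac{d\theta}{\theta^2}\,e^{-m^2/\theta}\;\mathbb E\big[h(\Theta+\theta)-h(\Theta)\big]$$

decreases with $Q^2$, because $h$ is concave. So $u$ is concave in $Q^2$ and vanishes at $Q^2=0$, which gives (B).

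## 3 Exact evolution of the quark spectrum

### 3.1 Decomposition of the kernel

For $0<{\rm Re}\,\gamma<1$, the integral representation of $\psi$ gives

$$\chi(\gamma)=\frac1\gamma+\int_{-\infty}^\infty dv\,\frac{e^{-\gamma v}-1}{e^{|v|}-1}.$$

In operator form,

$$\chi(-\partial_t)=I+L,\qquad Lf(t)=\int_{-\infty}^\infty dv\,\frac{f(t+v)-f(t)}{e^{|v|}-1}.\tag{8}$$

The operator $L$ generates a symmetric jump process $\xi_\tau$, and it commutes with $I$ and $K$. Applying $-\partial_t$ once and twice to (6), we get

$$\partial_\tau F=LF+GH,\tag{9}$$

$$\partial_\tau\phi=L\phi-G\phi+H\,I\phi.\tag{10}$$

Eq. (10) is a rearrangement of the known BK equation for the dipole gluon density [16]. A related jump process describes the linear BFKL equation [17]. The advantage of the form (10) is that the nonlinearity appears only as a loss rate $G$ and as a factor $H$ multiplying a gain term.

We will also separate the collinear pole $1/(1-\gamma)$, which is the operator $K$:

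$$L=L_0+K-1.\tag{11}$$

Here $L_0$ has the form (8), with the weight for $v<0$ replaced by $e^{-2|v|}/(1-e^{-|v|})$. This weight is still positive, so $L_0$ generates a jump process $\zeta_\tau$.

### 3.2 A positivity principle

Let $\mathcal B$ be the space of continuous functions with finite norm $\|f\|=\sup_te^{t/2}|f(t)|$. On this space $\|I\|=\|K\|=2$. Suppose that a regular function $f$ obeys

$$\partial_\tau f=L_0f-Vf+Bf+s.\tag{12}$$

We assume that $V(t,\tau)\ge0$ is continuous, bounded for $t\ge-1$, and grows at most linearly as $t\to-\infty$. The operator $B$ and the source $s$ are bounded in $\mathcal B$ on finite intervals of $\tau$.

The Feynman-Kac formula gives

$$f(\tau)=U(\tau,0)f(0)+\int_0^\tau d\sigma\,U(\tau,\sigma)\,(Bf+s)(\sigma),$$

$$U(\tau,\sigma)g(t)=\mathbb E\Big[g(t+\zeta_{\tau-\sigma})\,e^{-\int_0^{\tau-\sigma}d\sigma'\,V(t+\zeta_{\sigma'},\tau-\sigma')}\Big].$$

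The operator $U$ is positive. Its norm is at most $\mathbb E\,e^{-\zeta_{\tau-\sigma}/2}$, which is finite because the jump weights decay at least like $e^{-|v|}$. Iterating the integral equation therefore gives a series whose $n$-th term is bounded by ${\rm const}^n/n!$. Three properties follow.

- **(P1)** The solution is determined by $f(0)$ and $s$.
- **(P2)** If $B$ is positive, $s\ge0$ and $f(0)\ge0$, then $f\ge0$ at all later $\tau$, since every term of the series is non-negative.
- **(P3)** In that case, for $\tau>0$, $f(t,\tau)$ is at least a positive number times the minimum of $Bf+s$ on $[t-1,t+1]\times[\tau/2,\tau]$. This number can be taken the same for all $t\ge0$.

To obtain (P3), one keeps only $\sigma\ge\tau/2$ and the paths on which $|\zeta|\le1$.

### 3.3 Positivity of the spectrum

Eq. (9) reads $\partial_\tau H=LH-GH$. Its integral form is

$$H(t,\tau)=\mathbb E\Big[H(t+\xi_\tau,0)\;e^{-\int_0^\tau d\sigma\,G(t+\xi_\sigma,\tau-\sigma)}\Big],\qquad G=I(1-H).\tag{13}$$

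We solve it by iteration, starting with $G=0$ on the right hand side. If $G$ is non-negative and non-increasing in $t$, the next $H$ lies in $[0,1]$ and is non-decreasing. The next $G$ then has the same properties as the previous one.

Since $\mathbb E\,e^{-\xi_\sigma/2}=e^{\ell\sigma}$ with $\ell=\chi(\frac12)-2$, the iterates $F_n$ belong to $\mathcal B$ and satisfy

$$\|F_{n+1}-F_n\|(\tau)\le2\int_0^\tau d\sigma\,e^{\ell\sigma}\,\|F_n-F_{n-1}\|(\tau-\sigma).$$

They therefore converge on every finite interval of $\tau$. Differentiating (13) in $t$, we find

$$\boxed{\;\phi(t,\tau)=\mathbb E\Big[\Big(\phi(t+\xi_\tau,0)+H(t+\xi_\tau,0)\int_0^\tau d\sigma\,F\Big)\,e^{-\int_0^\tau d\sigma\,G}\Big]>0,\;}\tag{14}$$

where $F$ and $G$ are evaluated at $(t+\xi_\sigma,\tau-\sigma)$. One more derivative shows that $\phi$ is regular, so that (9) and (10) hold pointwise.

The difference of two solutions of (9) obeys

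$$\partial_\tau(F_1-F_2)=(L-G_2)(F_1-F_2)+H_1\,I(F_1-F_2).\tag{15}$$

This is (12) with $V=1+G_2$ and $B=K+H_1I$. Take for $F_2$ the solution just constructed. Then (P1) shows that it is the only regular solution, even among those not assumed to have a positive spectrum. Hence a dipole whose pA spectrum is positive at $x_0$ has a positive spectrum at every smaller $x$. This was to be expected from the Langevin form of Wilson line evolution [18], but here it follows from the BK equation alone.

Eq. (13) also controls small momenta. Since $G$ grows linearly as $t\to-\infty$, for each $\tau>0$ we have $e^{-\tau G(t,\sigma)}\le{\rm const}\;e^{\epsilon t}$ for all $\sigma\le\tau$, with some $0<\epsilon\le1/2$. Jensen's inequality for the $\sigma$ integral in (13) then gives $H(t,\tau)\le{\rm const}\;e^{\epsilon t}$. In particular, $F(-\infty,\tau)=1$ and all moments of $t$ are finite for $\tau>0$.

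Finally, (13) has a probabilistic meaning. Let a particle start at 0 and move as $\xi$. Let it give birth to particles at all positions below its own, at unit rate per unit length, and let these behave in the same way. At the end, shift each particle by an independent value of $\ln k^2$ drawn from the initial spectrum.

By the Poisson formula and the symmetry of $\xi$, the $n$-th iterate of (13) is the probability that no particle of the first $n$ generations ends above $t$. Thus *the $\ln k^2$ of the produced quark is distributed exactly as the rightmost particle of this process*. This is a representation of McKean's type [19]. The link between the BK equation and branching walks is known for dipole sizes, and in momentum space in the diffusion approximation [20]. Eq. (13) realizes it for the measured spectrum with the full kernel.

### 3.4 A sum rule

Integrate (9) over $t$ at $\tau>0$. The left hand side gives $d\langle\ln k^2\rangle/d\tau$. The term $LF$ gives zero, because $\int dt\,[F(t+v)-F(t)]=-v$ and the weight in (8) is even. If $T_1$ and $T_2$ are independent values of $\ln k^2$, the last term gives

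$$\int dt\,GH=\int_{t<s}dt\,ds\,H(t)F(s)=\tfrac12\,\mathbb E\big[\max(T_1-T_2,0)^2\big]=\tfrac12{\rm Var}(\ln k^2).$$

Therefore

$$\boxed{\;\frac{d\langle\ln k^2\rangle}{dY}=\frac{\bar\alpha_s}{2}\,{\rm Var}(\ln k^2).\;}\tag{16}$$

The width of the spectrum at one rapidity thus fixes the speed at which it moves. In particular, any solution with exact geometric scaling and $Q_s^2\propto e^{\lambda Y}$ has ${\rm Var}(\ln k^2)=2\lambda/\bar\alpha_s$. For the asymptotic value $\lambda\simeq4.883\,\bar\alpha_s$ [21], this variance is $9.77$.

The normalization can be checked directly in coordinate space, where $d\langle\ln k^2\rangle/d\tau=\int d\ln r^2\,\partial_\tau N$. For $S=e^{-r^2}$, Eq. (5) gives

$$\int d\ln r^2\,\partial_\tau N=\frac12\int_0^\infty\frac{ds_1\,ds_2}{s_1s_2}\,e^{-s_1-s_2}\sum_{n\ge1}\frac{(s_1s_2)^n}{n!^2}=\frac{\pi^2}{12},$$

where $s_1$ and $s_2$ are the squared sizes of the daughter dipoles. This agrees with (16), since a Gaussian spectrum has ${\rm Var}(\ln k^2)=\pi^2/6$.

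## 4 The Cronin effect at forward rapidity

### 4.1 Equation for the difference of the spectra

We assume (A) throughout this section. The symbols $F,G,H$ without a subscript now refer to the reference target.

A translate in $t$ of a solution is again a solution. Eq. (15) and (P2) therefore show that (A) holds at all $\tau$. It follows that

$$F_A\ge F,\qquad G_A-G\ge\int_{t-\delta}^tds\,F(s)\ge\delta\,F.\tag{17}$$

Define $\mathcal L=L-G+HI$, so that $\partial_\tau\phi_p=\mathcal L\phi_p$. For any constant $b$, Eq. (10) shows that $D=b\phi_p-\phi_A$ obeys

$$\partial_\tau D=\mathcal LD+\Sigma,\qquad\Sigma=(G_A-G)\phi_A+(F_A-F)F_A\ \ge\ \delta\,F\phi_A>0.\tag{18}$$

We need two inequalities preserved by this linear equation. Let $f$ be a regular solution of $\partial_\tau f=\mathcal Lf+s$, with $If$ bounded. An integration by parts gives $I(Gf)=G\,If-I(F\,If)$. Using $F+H=1$, we obtain

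$$\partial_\tau If=(L-G)If+I^2f+Is.\tag{19}$$

Now apply $K$ to this equation. We have $If=(1+\partial_t)Cf$, and hence $G\,If=(1+\partial_t)(G\,Cf)+F\,Cf$. Since $K$ inverts $1+\partial_t$, this gives $K(G\,If)=G\,Cf+K(F\,Cf)$. The last term enters the evolution with a negative sign, but it is outweighed by the collinear term $K$ in (11):

$$\partial_\tau Cf=(L_0-1-G)\,Cf+I\,Cf+K(H\,Cf)+Cs.\tag{20}$$

This has the form (12) with a positive $B$. By (P2),

$$\text{if }s\ge0,\text{ the inequality }Cf\ge0\text{ is preserved.}\tag{21}$$

Note that $f$ itself may change sign here.

For the second inequality, take $s=0$, $f\ge0$ and $E=c\,If-f$ with $c\ge1$. From (19) and (11),

$$\partial_\tau E=(L_0-1-G)E+\big[KE-H\,If+c\,I^2f\big].$$

By (2), $KE=c\,If+(c-1)Kf\ge If$, so the bracket is non-negative. By (P2),

$$\text{if }s=0,\ f\ge0\text{ and }c\ge1,\text{ the inequality }f\le c\,If\text{ is preserved.}\tag{22}$$

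### 4.2 Monotonicity of the peak

Choose $b=aR_{\max}(\tau_0)$. Then $D\ge0$ at $\tau_0$, and it stays so by (18) and (P2). Choose instead $b=a\rho(\tau_0)$. Then $CD\ge0$ at $\tau_0$, and it stays so by (21). Under condition (A) alone, we conclude that

$$\boxed{\;R_{\max}(Y)\text{ and }\rho(Y)\text{ are non-increasing functions of }Y.\;}\tag{23}$$

In particular, an enhancement that has disappeared cannot return.

### 4.3 Exponential decay of the peak

To go further, we split the collinear term as $K=FK+HK$ and combine its second part with $HI$. This gives

$$\mathcal Lf=\mathcal Mf+H\,Cf+\delta\,Ff,\qquad\mathcal M=L_0-1-G-\delta\,F+FK.\tag{24}$$

The operator $\mathcal M$ is still of the type covered by (P2). From (18) and (24),

$$(\partial_\tau-\mathcal M)D\ \ge\ H\,CD+\delta\,b\,F\phi_p.\tag{25}$$

When $CD\ge0$, both terms on the right push $D$ upwards, whatever its sign. The first acts above the saturation scale, where $H\simeq1$. The second acts below it, where $F\simeq1$.

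Assume now (D) and $R_{\max}(0)<\infty$, and take $b=a\rho(0)$. Then $CD\ge0$ at all $\tau$, so that $(\partial_\tau-\mathcal M)D\ge0$. By (22), $\phi_p\le cF\le c\,u_p$ at all $\tau$. Hence

$$(\partial_\tau-\mathcal M)\phi_p=Hu_p+\delta\,F\phi_p\ge\kappa\,\phi_p,\qquad\kappa=\min(\delta,1/c).$$

The function $E=D+a[R_{\max}(0)-\rho(0)]e^{-\kappa\tau}\phi_p$ is non-negative at $\tau=0$ and satisfies $(\partial_\tau-\mathcal M)E\ge0$. By (P2) it remains non-negative. Under (A) and (D), we thus have

$$\boxed{\;R(k,Y)\ \le\ \rho(0)+\big[R_{\max}(0)-\rho(0)\big]\,e^{-\kappa\bar\alpha_sY}\quad\text{for all }k.\;}\tag{26}$$

Up to an exponentially small term, the differential ratio of pA collisions is bounded by the largest integrated gluon ratio. If $\rho(0)<1<R_{\max}(0)$, Eq. (26) already gives $R<1$ everywhere as soon as

$$\bar\alpha_sY>\frac1\kappa\ln\frac{R_{\max}(0)-\rho(0)}{1-\rho(0)}.$$

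### 4.4 Disappearance at a finite rapidity

The MV model has no leading twist shadowing, so that $\rho(0)=1$. Eq. (26) then leaves room for a small enhancement at every rapidity. We now exclude it, assuming (A), (B) and (C).

Take $b=a$ and write $z=CD$. By (B) and (21), $z\ge0$ at all $\tau$. Fix any $\tau_1>0$. We will construct a positive solution $f$ of the linear equation that dominates the negative part of $D$, and is itself dominated by the right hand side of (25).

**The enhancement remains a power correction.** Let $w(t)=1/(1+e^{(1+\beta)t})$. This function is decreasing, and $w(t-v)\le e^{(1+\beta)v}w(t)$ for $v>0$. The weight of $L_0$ for these jumps decays like $e^{-2v}$, so $L_0w\le{\rm const}\;w$.

Also, $Kw\le{\rm const}\,\min(1,e^{-t})$, and $F\le{\rm const}\,\min(1,e^{-t/2})$ for $\tau\le\tau_1$. Since $\beta\le1/2$, this gives $FKw\le{\rm const}\;w$. Hence $\mathcal Mw\le\omega w$ on $[0,\tau_1]$, for some number $\omega$.

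By (C), there is a number $n$ such that $D+nw\ge0$ at $\tau=0$. Using (25), we can apply (P2) to $D+ne^{\omega\tau}w$. Together with (23), this gives

$$D(t,\tau_1)\ge-{\rm const}\,\min\big(w(t),\phi_p(t,\tau_1)\big).\tag{27}$$

**The shadowing becomes leading twist.** For any positive function $g$ and any $t\ge-1$,

$$Cg(t)\ge Kg(t)\ge e^{-t}\int_{-2}^{-1}ds\,e^sg(s).$$

We use this with (P3), first for the term $K\phi_p$ contained in (10), and then for the source $C\Sigma$ in (20). Both $\phi_p(t,\tau_1)$ and $z(t,\tau_1)$ are then at least ${\rm const}\;e^{-t}$ for $t\ge0$.

Property (P3) also shows that $z(t,\tau_1)>0$ for every $t$. As $t\to-\infty$, $z=au_p-u_A$ tends to $a-1>0$, because $F(-\infty,\tau_1)=1$ for both targets. Therefore

$$\phi_p(t,\tau_1)\ge{\rm const}\;e^{-t}\quad(t\ge0),\qquad z(t,\tau_1)\ge{\rm const}\,\min(1,e^{-t}).\tag{28}$$

**The comparison solution.** At $\tau_1$, set $f=(1/\phi_p+1/w)^{-1}$. This function is regular, and it lies between $\frac12\min(\phi_p,w)$ and $\min(\phi_p,w)$. It has three further properties.

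1. By (27), $D\ge-\varepsilon f$ for some $\varepsilon>0$.
2. By (28), $w/2\le f\le w$ at large $t$, so $f/If$ is bounded there. On the remaining half-line, $f$ is bounded above and $If$ is bounded away from zero. Hence $f\le c'If$ for some $c'\ge1$.
3. We have $Cf\le C\phi_p\le1$ and $Cf\le e^{-t}\int ds\,e^sw(s)$. By (28), $z\ge\eta\,Cf$ for some $\eta>0$.

For $\tau>\tau_1$, define $f$ by $\partial_\tau f=\mathcal Lf$, using the series of Section 3.2. The positivity of this series gives $0\le f\le\phi_p$, and differentiating the integral equation shows that $f$ is regular. We now apply (22) to $f$ and (21) to $D-\eta f$. At all $\tau\ge\tau_1$, and with the same constants,

$$0\le f\le\phi_p,\qquad f\le c'If\le c'Cf,\qquad z\ge\eta\,Cf.\tag{29}$$

**The sign of $D$.** Inserting (29) into (25), and using $F+H=1$, we find

$$(\partial_\tau-\mathcal M)D\ \ge\ \Big(\frac{\eta}{c'}H+\delta\,aF\Big)f\ \ge\ \kappa'f,\qquad\kappa'=\min\Big(\frac{\eta}{c'},\,\delta\,a\Big).\tag{30}$$

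Eq. (24) also gives $(\partial_\tau-\mathcal M)f\ge0$. Consider

$$E=D+\big[\varepsilon-\kappa'(\tau-\tau_1)\big]f,\qquad\tau_1\le\tau\le\tau_*\equiv\tau_1+\varepsilon/\kappa'.$$

It is non-negative at $\tau_1$, and it satisfies $(\partial_\tau-\mathcal M)E\ge\kappa'f-\kappa'f=0$. By (P2), $E\ge0$ at $\tau_*$, where $E=D$.

Beyond $\tau_*$, the source in (18) is strictly positive, so (P3) gives $D>0$. With $Y_*=\tau_*/\bar\alpha_s<\infty$, we have shown that under (A), (B) and (C),

$$\boxed{\;R(k,Y)<1\quad\text{for every }k>0\text{ and every }Y>Y_*.\;}\tag{31}$$

By Section 2.3.2, this holds in the MV model for all $Q_p$, $m$ and $a>1$.

### 4.5 Pions, photons and dileptons

It was asked in [5] how the partonic effect is changed by parton distributions and fragmentation. For a pion of rapidity $y$ and transverse momentum $p_\perp$, the quark channel gives

$$\frac{d\sigma_{pA\to\pi X}}{dy\,d^2\mathbf p_\perp}=S_\perp\sum_q\int\frac{dz_h}{z_h^2}\,x_q\,q(x_q)\,D_{\pi/q}(z_h)\,P\Big(\frac{p_\perp}{z_h},\,Y=\ln\frac{x_0}{x_g}\Big),$$

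where $x_q=p_\perp e^y/(z_h\sqrt s)\le1$ and $x_g=x_qe^{-2y}$. The weight multiplying $P$ is non-negative and is the same for both targets. Moreover, every contribution has $Y\ge2y+\ln x_0$. Eq. (31) therefore implies that this cross-section is suppressed whenever

$$y>\tfrac12\Big(Y_*+\ln\frac1{x_0}\Big).$$

This holds at every $p_\perp$, at every collision energy, and for all non-negative parton distributions and fragmentation functions.

The photon and dilepton cross-sections of [5] are integrals of $P$ against a squared emission amplitude. The DIS cross-sections are integrals of $P$ against $\int|\Psi|^2[1-J_0(kr)]\ge0$, where $\Psi$ is the photon wave function. At given $Y$, the bounds (26) and (31) thus apply to all these processes, with the same $Y_*$. They also apply to the distribution $G=I^2\phi$ studied in [9,10].

### 4.6 Discussion

If both targets keep the MV form and only their saturation scales grow, the positive higher twist term found in [5] produces an enhancement at every rapidity. Eqs. (27) and (28) show what this prescription misses. After any amount of evolution the integrated deficit is of order $1/k^2$ at least, while the excess is still suppressed by a higher power. Eq. (25) then converts the deficit into a suppression at each momentum.

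Our results concern the leading order, large $N_c$ evolution of homogeneous targets, in the quark channel. They remain valid for a coupling that depends on $Y$ and is common to both targets, with $\tau=\int\bar\alpha_s\,dY$. We have not proved them for couplings that depend on dipole sizes, for higher order kernels, or for incoming gluons. For running coupling, the approximate analysis of [10] is not superseded. We have also not optimized $Y_*$, and numerical solutions [9] indicate that the peak disappears quickly.

## 5 Conclusions

In this paper, we have combined the correspondence between DIS and pA collisions with the full leading order BK evolution. The resulting quark spectrum is positive at all rapidities. It is the distribution of the rightmost particle of an explicit branching process, and its mean and width are tied by the sum rule (16).

For the Cronin effect, the picture drawn from approximate and numerical solutions now rests on inequalities valid at all momenta. The peak never grows, and it is bounded by the integrated gluon ratio up to an exponentially decaying term. Beyond a finite rapidity the spectrum is suppressed everywhere, and so are the pion, photon and dilepton cross-sections built from it. It remains open which running coupling and resummed kernels preserve the inequalities (21) and (22).
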